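# Parallel coordinate descent beyond the ESO barrier: linear speedup without sparsity

Claude

*Autonomous unpublished manuscript*

## Abstract

How much faster does coordinate descent become if each iteration may evaluate τ partial derivatives instead of one? The theory of expected separable overapproximation (ESO) gives a speedup of order τ on sparse problems. On strongly coupled problems it gives only √τ, whatever the sampling. We show that this limitation is not intrinsic. We construct a method that uses as few partial derivatives as serial accelerated coordinate descent, up to a constant, and as few sequential rounds as the accelerated full-gradient method, up to a polylogarithmic factor. In particular, linear speedup holds for every smooth convex problem in n variables up to τ = √n/log⁶n. A lower bound for all randomized methods shows that the rate is optimal for every τ, up to logarithmic factors.

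## 1. Introduction

### 1.1 The problem

We minimize $F=f+\psi$ on $\mathbb R^n$. Here $\psi(x)=\sum_i\psi_i(x_i)$ is a known closed proper convex function, and $f$ is convex and differentiable with

$$f(x+te_i)\le f(x)+t\nabla_if(x)+\tfrac{L_i}2t^2,\qquad f(x+u)\le f(x)+\langle\nabla f(x),u\rangle+\tfrac L2\|u\|^2 .\tag{1}$$

We assume $0<L_i\le L\le\sum_jL_j$. The last two inequalities always hold for the smallest valid constants [6].

In one **round**, a method chooses a point $x$ and a set $S$ of at most $\tau$ coordinates, and receives $\nabla_if(x)$ for $i\in S$. This is the information used by one iteration of the parallel coordinate descent methods in [1–5].

Except in Theorem 3, our main results are stated after rescaling the variables so that every $L_i=1$. We then write $\Lambda\in[1,n]$ for $L$, and $\mathcal F(n,\Lambda)$ for the resulting class of functions $f$. The number $\Lambda$ measures the coupling between coordinates. In the setting of Qu and Richtárik [1] one can take $\Lambda=\lambda'(A^\top A)$, their normalized largest eigenvalue. It is at most the largest number of nonzeros in a row of the data matrix $A$.

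Let $x^*$ be a minimizer with $\|x_0-x^*\|\le R$. For a target accuracy $\varepsilon$, put $K=\sqrt{R^2/\varepsilon}$.

### 1.2 The best previous bounds

A random set $\hat S$ with $p_i=\mathbb P(i\in\hat S)>0$ admits an ESO with parameters $v_i$ if, for all $x,u$,

$$\mathbb Ef\Big(x+\sum_{i\in\hat S}u_ie_i\Big)\le f(x)+\sum_ip_i\nabla_if(x)u_i+\frac12\sum_ip_iv_iu_i^2 .$$

For $\psi=0$, accelerated coordinate descent then needs $O(K\max_i\sqrt{v_i}/p_i)$ iterations [2]. Sampling each coordinate independently with probability $p=\tau/n$ gives $v_i=1-p+p\Lambda$, and hence

$$O\Big(\Big(\frac n\tau+\sqrt{\frac{n\Lambda}{\tau}}\Big)K\Big)\quad\text{rounds}.\tag{2}$$

This theory is due to Richtárik and Takáč [3], Fercoq and Richtárik [4], and Qu and Richtárik [1, 2]. Hanzely and Richtárik [5] treat strongly convex functions with minibatch importance sampling. To our knowledge, (2) is the best known bound for $\mathcal F(n,\Lambda)$. It gives linear speedup only for $\tau\lesssim n/\Lambda$. When $\Lambda\asymp n$, the speedup is $\sqrt\tau$.

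No choice of sampling improves the second term of (2). To see this, take $f(x)=\frac\Lambda{2n}(\sum_ix_i)^2$ and any sampling with $\mathbb E|\hat S|\le\tau$. Apply the ESO at $x=0$ with $u_i=p_i^{-2}$. Jensen's inequality gives $\frac\Lambda n(\sum_ip_i^{-1})^2\le\sum_iv_ip_i^{-3}$. Therefore

$$\max_i\frac{v_i}{p_i^2}\ge\frac\Lambda n\sum_i\frac1{p_i}\ge\frac{n\Lambda}\tau .$$

We call this the ESO barrier.

### 1.3 New results

All implied constants are absolute.

**Theorem 1 (upper bound).** Let $f\in\mathcal F(n,\Lambda)$, $1\le\tau\le n$ and $0<\varepsilon<R^2$. Put

$$B=\frac n\tau+\sqrt\Lambda\,\log^6(2\Lambda).$$

There are randomized methods with the following guarantees.

* **(a)** If $\psi=0$, the output satisfies $\mathbb Ef(x)-f^*\le\varepsilon$. The method evaluates $O(nK)$ partial derivatives in expectation, at $O(\sqrt\Lambda K\log^6(2\Lambda))$ successive points. It takes $O(BK)$ rounds in expectation.
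* **(b)** If $f$ or $\psi$ is $\mu$-strongly convex, with $0<\mu\le1$, then for any $\delta\in(0,1)$ we obtain $\mathbb E\|x-x^*\|^2\le\delta R^2$ in $O(B\mu^{-1/2}\log(2/\delta))$ expected rounds.
* **(c)** For arbitrary $\psi$, we obtain $\mathbb EF(x)-F^*\le\varepsilon$ in $O(BK\log(2\Lambda K))$ expected rounds.

**Theorem 2 (lower bound).** There are constants $c,K_0>0$ such that the following holds for every $K\ge K_0$, every $n\ge n_0(K)$, and all $\Lambda,\tau\in[1,n]$. Suppose a randomized method stops within $T$ rounds. Suppose it returns an $\varepsilon$-optimal point with probability at least $0.9$ for every $f\in\mathcal F(n,\Lambda)$ that has a minimizer within distance $R$ of $x_0$. Then

$$T\ge c\Big(\frac n\tau+\sqrt{\frac{\Lambda}{\log(\Lambda K)}}\Big)K .$$

Markov's inequality converts Theorem 1(a) to the format of Theorem 2 at a constant cost. So in high dimension, up to logarithmic factors, the complexity of parallel coordinate descent is

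$$\Big(\frac n\tau+\sqrt\Lambda\Big)\sqrt{\frac{R^2}{\varepsilon}} .$$

The threshold for linear speedup is therefore $n/\sqrt\Lambda$ rather than $n/\Lambda$. It is never below $\sqrt n$. For $\Lambda=n$ and $\tau=\sqrt n$, the number of rounds drops from $n^{3/4}K$ to $\tilde O(n^{1/2}K)$, which is what full gradients achieve.

For unequal $L_i$ and the Euclidean norm, the best known serial bound is $O(K\sum_i\sqrt{L_i})$ [7, 8]. It parallelizes too.

**Theorem 3 (importance sampling).** Assume (1) and $\psi=0$. Let $\Sigma=\sum_i\sqrt{L_i}$ and $0<\varepsilon<(R\Sigma/n)^2$. Then $\mathbb Ef(x)-f^*\le\varepsilon$ is achievable in $O\big(2^{O(\sqrt{\log n})}(\Sigma/\tau+\sqrt L)K\big)$ expected rounds.

### 1.4 The idea and its sources

The momentum vector of an accelerated method depends on all past gradients. We keep this vector exact, but compute only the coordinates that will be sampled. Each sampled coordinate then costs one partial derivative per past point, so histories must be short.

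We shorten them by recursion. A long inner run is summarized by a *single* tangent plane of $f$, and the outer run remembers only that plane. A run that imitates a proximal step of size $s\ll1$ touches a fraction $O(s)$ of the coordinates. Its share of the outer run's progress is proportional to $\sqrt s$. It can therefore afford a history of almost $s^{-1/2}$ points, and its own inner runs have step size close to $s^2$. After $O(\log\log\Lambda)$ levels the step size reaches $1/\Lambda$, where an ordinary ESO step works.

We build on the accelerated proximal point method [9], contracted subproblems [10], and accumulated regularization [11, 12]. The recursion resembles recursive preconditioning for linear systems [13]. For finite sums, which use a different oracle, Katyusha [14] has linear speedup up to batch size equal to the square root of the number of summands.

## 2. The method

Sections 2–4 assume only (1). Write $\ell_y(x)=f(y)+\langle\nabla f(y),x-y\rangle$, so that $\ell_y\le f$.

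**Sparsification.** For $r>0$, define $C_r(w)$ as follows. Draw a fresh set $S$ containing each $i$ independently with probability $p_i=\min\{1,rL_i\}$, and put

$$C_r(w)=\sum_{i\in S}\frac{w_i}{p_i}e_i .$$

**Lemma 4.** We have $\mathbb EC_r(w)=w$ and $\mathbb Ef(x+C_r(w)-w)\le f(x)+\|w\|^2/(2r)$.

*Proof.* The coordinates of $\xi=C_r(w)-w$ are independent and have mean zero. Add them to $x$ one at a time and use the first inequality in (1). The linear terms vanish in expectation, so $\mathbb Ef(x+\xi)\le f(x)+\frac12\sum_iL_i(p_i^{-1}-1)w_i^2$. Finally, $L_i(p_i^{-1}-1)\le1/r$. ∎

A *subproblem* is a pair $(c,h)$, where $c\in\mathbb R^n$ and $h$ is separable, closed, proper and convex. Its value at *scale* $s>0$ is

$$V_s(c,h)=\min_u\big\{f(c+u)+h(u)+\tfrac1s\|u\|^2\big\}.$$

We define two mutually recursive procedures, $d=\mathrm{Primal}_s(c,h)$ and $y=\mathrm{Dual}_s(c,h)$. They will satisfy

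$$\mathbb Ef(c+d)+h(\mathbb Ed)\le V_s(c,h),\tag{P}$$

$$V_s(c,h)\le\mathbb E\min_u\big\{\ell_y(c+u)+h(u)+\tfrac2s\|u\|^2\big\}.\tag{D}$$

Together these bound an expected function value by the minimum of a separable model, as an ESO does. The difference is that the model is built at a computed point $y$, rather than at $c$.

The procedures are written as if full gradients were available. Section 4 shows how to execute them exactly with few partial derivatives.

**Procedure $\mathrm{Primal}_s(c,h)$.**

If $s\le1/L$, the call is a *leaf*. It returns $C_s(u^+)$, where

$$u^+=\arg\min_u\big\{\ell_c(c+u)+h(u)+\tfrac1s\|u\|^2\big\}.$$

Otherwise the call is *internal*. It uses a deterministic integer $N^\circ\ge608$, specified in Section 5. Put

$$N=\min\{N^\circ,\lceil4\sqrt{Ls}\,\rceil\},\qquad\sigma=\frac{16s}{N^2},\qquad r=\frac{8s}N,\qquad d_0=z_0=0 .$$

For $k=1,\dots,N$, with $\theta_k=2/(k+1)$, do the following.

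1. Set $w_k=(1-\theta_k)d_{k-1}+\theta_kC_r(z_{k-1})$ and $h_k(v)=\theta_kh(z_{k-1}+v/\theta_k)$.
2. Set $v_k=\mathrm{Primal}_\sigma(c+w_k,h_k)$ and $d_k=w_k+v_k$.
3. Set $y_k=\mathrm{Dual}_\sigma(c+w_k,h_k)$.
4. Let $z_k$ minimize
$$m_k(u)=\frac4\sigma\Big(1+\frac kN\Big)\|u\|^2+\sum_{j=1}^kj\,\big[\ell_{y_j}(c+u)+h(u)\big].$$

Return $d_N$.

**Procedure $\mathrm{Dual}_s(c,h)$.**

Let $J$ be the least nonnegative integer with $2^J\ge Ls/2$. Put

$$t_j=4^{-j},\qquad\lambda_j=\frac{2-2^{-j}}s,\qquad s_j=9s\,2^{-j},\qquad b_0=c.$$

For $j=0,\dots,J-1$, do the following.

1. Set $\tilde h_j(v)=t_jh(v/t_j)+\lambda_j\|v\|^2/t_j$.
2. Set $x_j=b_j+\mathrm{Primal}_{s_j}(b_j,\tilde h_j)$.
3. Set $b_{j+1}=\frac14b_j+\frac34x_j$.

Return $b_J$.

The *children* of an internal call are the Primal calls that it makes directly or through step 3.

**Lemma 5.** Consider an internal call of scale $s$.

1. If $N=\lceil4\sqrt{Ls}\,\rceil$, its children are $N$ leaves of scale $\sigma$.
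2. It has at most $N$ children that are leaves.
3. The scales $s'$ of its children satisfy
$$\max s'\le\frac{144s}{N^2},\qquad\sum s'\le\frac{304s}N,\qquad\sum\sqrt{s'}\le45\sqrt s .$$

*Proof.* Each iteration creates one child of scale $\sigma$, and children of scales $9\sigma2^{-j}$ for $0\le j<J$. In case 1 we have $\sigma\le1/L$, so $J=0$. In general $2^j<L\sigma/2$ for $j<J$, so children created through Dual have scale greater than $18/L$. This proves part 2. For part 3, the maximum is at most $9\sigma$. The two sums are at most $19N\sigma$ and $N\sqrt\sigma\,\big(1+3/(1-2^{-1/2})\big)<45\sqrt s$. ∎

An internal child thus has scale at most $144/608^2$ times that of its parent, so the recursion terminates. The tree of calls and their scales are deterministic. Every random variable below takes finitely many values. Every minimum in the procedures is attained, by strong convexity.

## 3. Correctness

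**Proposition 6.** Every call of Primal satisfies (P), and every call of Dual satisfies (D).

We argue by induction on the recursion.

### Leaves

We have $\mathbb Ed=u^+$. By Lemma 4 and $L\le1/s$,

$$\mathbb Ef(c+d)\le f(c+u^+)+\frac{\|u^+\|^2}{2s}\le\ell_c(c+u^+)+\frac{\|u^+\|^2}s .$$

Add $h(u^+)$. The definition of $u^+$ and the inequality $\ell_c\le f$ give (P).

### Dual calls

For a function $\phi$, put

$$Q_j(\phi;u)=\frac1{t_j}\phi(b_j+t_ju)+h(u)+\lambda_j\|u\|^2 .$$

Let $q_j=\min_uQ_j(f;u)$, attained at $u_j$. Then $q_0=V_s(c,h)$. Since $b_{j+1}+t_{j+1}u=\frac14(b_j+t_ju)+\frac34x_j$, every affine function $a$ satisfies

$$\frac1{t_{j+1}}a(b_{j+1}+t_{j+1}u)=\frac1{t_j}a(b_j+t_ju)+\frac3{t_j}a(x_j).\tag{3}$$

Fix $j<J$. Let $\mathbb E'$ denote expectation conditional on everything before stage $j$, and let $\ell=\ell_{b_j+t_ju_j}$. The functions $Q_j(f;\cdot)$ and $Q_j(\ell;\cdot)$ have the same value and the same optimality condition at $u_j$. Hence

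$$Q_j(\ell;u)\ge q_j+\lambda_j\|u-u_j\|^2\quad\text{for all }u.\tag{4}$$

Apply (P) to the call that defines $x_j$, using the comparison point $t_ju_j$. This gives

$$\mathbb E'f(x_j)+\tilde h_j(\mathbb E'x_j-b_j)\le t_jq_j+\frac{t_j^2}{s_j}\|u_j\|^2 .$$

By (4) at $u=(\mathbb E'x_j-b_j)/t_j$, we also have $\mathbb E'\ell(x_j)+\tilde h_j(\mathbb E'x_j-b_j)\ge t_jq_j$. Subtracting,

$$\frac3{t_j}\mathbb E'[f(x_j)-\ell(x_j)]\le\frac{3t_j}{s_j}\|u_j\|^2=\frac{2^{-j}}{3s}\|u_j\|^2.\tag{5}$$

Next, $f\ge\ell$, (3) and (4) give

$$q_{j+1}\ge q_j+\frac3{t_j}\ell(x_j)+\min_u\big\{\lambda_j\|u-u_j\|^2+(\lambda_{j+1}-\lambda_j)\|u\|^2\big\}.$$

The minimum equals $\frac{\lambda_j}{\lambda_{j+1}}(\lambda_{j+1}-\lambda_j)\|u_j\|^2$. Since $\lambda_j/\lambda_{j+1}\ge2/3$, it is at least $\frac{2^{-j}}{3s}\|u_j\|^2$. By (5), therefore, $\mathbb E'[q_{j+1}-\frac3{t_j}f(x_j)]\ge q_j$. Summing over $j$,

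$$\mathbb E\Big[q_J-\sum_{j<J}\frac3{t_j}f(x_j)\Big]\ge V_s(c,h).\tag{6}$$

Let $y=b_J$. The choice of $J$ gives $Lt_J/2\le2/s-\lambda_J$. Telescope (3) with $a=\ell_y$, then use (1) and $\ell_y\le f$. For every $u$,

$$\begin{aligned}\ell_y(c+u)+h(u)+\frac2s\|u\|^2&=\frac1{t_J}\ell_y(y+t_Ju)+h(u)+\frac2s\|u\|^2-\sum_{j<J}\frac3{t_j}\ell_y(x_j)\\&\ge Q_J(f;u)-\sum_{j<J}\frac3{t_j}f(x_j).\end{aligned}$$

Minimize over $u$ and apply (6). This proves (D).

### Internal Primal calls

Put

$$A_k=\frac{k(k+1)}2,\qquad\Phi_k=\mathbb Ef(c+d_k)+h(\mathbb Ed_k),\qquad\gamma=\frac4{\sigma N}=\frac2r .$$

Then $A_k\theta_k=k$ and $A_k(1-\theta_k)=A_{k-1}$. Terms with coefficient $A_0=0$ or $1-\theta_1=0$ are omitted below. We claim that

$$A_k\Phi_k+\gamma\,\mathbb E\|z_k\|^2\le\mathbb E\,m_k(z_k).\tag{7}$$

For $k=0$ both sides vanish. Let $k\ge1$ and $\theta=\theta_k$. Let $\mathbb E'$ denote expectation conditional on everything up to and including $w_k$. Apply (P) to step 2 and (D) to step 3. In the minimum in (D), insert $v=\theta(z_k-z_{k-1})$. We obtain

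$$\mathbb E'f(c+d_k)+h_k(\mathbb E'v_k)\le\mathbb E'\Big[\ell_{y_k}(c+w_k+v)+\theta h(z_k)+\frac{2\theta^2}\sigma\|z_k-z_{k-1}\|^2\Big].\tag{8}$$

*The left side.* Since $C_r$ is unbiased,

$$\mathbb Ed_k=(1-\theta)\mathbb Ed_{k-1}+\theta\,\mathbb E\big[z_{k-1}+\mathbb E'v_k/\theta\big].$$

By convexity, $h(\mathbb Ed_k)\le(1-\theta)h(\mathbb Ed_{k-1})+\mathbb E\,h_k(\mathbb E'v_k)$.

*The right side.* Let $\xi=C_r(z_{k-1})-z_{k-1}$, which is zero when $k=1$. Then

$$c+w_k+v=(1-\theta)\Big(c+d_{k-1}+\frac{2\xi}{k-1}\Big)+\theta(c+z_k).$$

So, for every outcome,

$$\ell_{y_k}(c+w_k+v)\le(1-\theta)f\Big(c+d_{k-1}+\frac{2\xi}{k-1}\Big)+\theta\,\ell_{y_k}(c+z_k).$$

The first term on the right no longer involves $y_k$. Lemma 4 applies to it conditionally on the first $k-1$ iterations, and gives

$$A_{k-1}\mathbb Ef\Big(c+d_{k-1}+\frac{2\xi}{k-1}\Big)\le A_{k-1}\mathbb Ef(c+d_{k-1})+\frac{k}{(k-1)r}\mathbb E\|z_{k-1}\|^2 .$$

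For $k\ge2$ the last coefficient is at most $\gamma$.

Multiply (8) by $A_k$, take expectations, and use these estimates and $A_k\theta^2\le2$:

$$A_k\Phi_k\le A_{k-1}\Phi_{k-1}+\gamma\,\mathbb E\|z_{k-1}\|^2+\mathbb E\Big[k\big(\ell_{y_k}(c+z_k)+h(z_k)\big)+\frac4\sigma\|z_k-z_{k-1}\|^2\Big].$$

Strong convexity gives $m_{k-1}(z_k)\ge m_{k-1}(z_{k-1})+\frac4\sigma\|z_k-z_{k-1}\|^2$. The expression in square brackets is therefore at most $m_k(z_k)-m_{k-1}(z_{k-1})-\gamma\|z_k\|^2$. This proves (7).

Finally, $8/\sigma\le A_N/s$, so for every $u$,

$$m_N(u)\le A_N\Big[f(c+u)+h(u)+\frac1s\|u\|^2\Big].\tag{9}$$

Inequalities (7) and (9) give (P). Proposition 6 is proved. ∎

## 4. Execution with few partial derivatives

The sets used by the operators $C_r$ do not depend on $f$, and the tree of calls is deterministic. We can therefore draw all the sets in advance. For a Primal call $\nu$, let $U_\nu$ be the union of the sets used by $\nu$ and its descendants. We make the following queries.

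* A leaf $\nu$ queries $\nabla_if(c)$ for $i\in U_\nu$.
* An internal call $\nu$, on obtaining $y_k$, queries $\nabla_if(y_k)$ for $i\in U_\nu$.

**Lemma 7.** These queries suffice to compute the output of every call exactly.

*Proof.* We maintain the following invariant. On entry to $\nu$, we know the whole vector $c$ and, for each $i\in U_\nu$, the $i$th summand of $h$. On exit we know the whole output.

At a leaf, the problem defining $u^+$ is separable. We can thus compute $u^+_i$ for $i\in U_\nu$, which determines $C_s(u^+)$.

At an internal call, $m_{k-1}$ is separable up to an additive constant. So we can compute $(z_{k-1})_i$ for $i\in U_\nu$. These numbers determine $C_r(z_{k-1})$, and hence all of $w_k$. They also determine the summands of $h_k$ indexed by $U_\nu$. Dual changes the summands only by known rescalings and known quadratics, and it forms its points from fully known vectors. Each child $\nu'$ has $U_{\nu'}\subseteq U_\nu$, so the invariant holds on entry to $\nu'$. Thus $d_k$ and $y_k$ are fully known. ∎

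Each scalar minimization is one proximal evaluation of some $\psi_i$. Drawing the sets early affects only which numbers are computed. The iterates are exactly those of Section 2, so the conditional expectations in Section 3 remain valid.

Write $s_\nu$ and $N_\nu$ for the parameters of the call $\nu$.

**Lemma 8.** For every $i$ and $\nu$, we have $\mathbb P(i\in U_\nu)\le\min\{1,16s_\nu L_i\}$.

*Proof.* Let $\rho_\nu$ be the sum of the parameters $r$ over all sparsifications in $\nu$ and its descendants. By the union bound, it suffices to show that $\rho_\nu\le16s_\nu$.

A leaf has $\rho_\nu=s_\nu$. An internal call itself contributes $N_\nu r=8s_\nu$. If $N_\nu\ge608$, its children contribute at most $16\cdot304s_\nu/608=8s_\nu$, by induction and Lemma 5. Otherwise $N_\nu=\lceil4\sqrt{Ls_\nu}\,\rceil\ge5$. The children are then leaves, and contribute $16s_\nu/N_\nu\le8s_\nu$. ∎

Suppose the root is internal and has scale $s$. Let $\mathcal I_g$ be the set of internal calls at depth $g$, and let $G$ be the largest depth with $\mathcal I_g\neq\emptyset$. By Lemma 5,

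$$\sum_{\nu\in\mathcal I_g}\sqrt{s_\nu}\le45^g\sqrt s.\tag{10}$$

Charge each leaf to its parent. By part 2 of Lemma 5, this at most doubles the parent's cost. Since $N_\nu\le5\sqrt{Ls_\nu}$, the number $\mathsf P$ of query points satisfies

$$\mathsf P\le2\sum_{\nu\text{ internal}}N_\nu\le11\cdot45^G\sqrt{Ls}.\tag{11}$$

The number $\mathsf W$ of partial derivatives satisfies

$$\mathbb E\mathsf W\le2\sum_{\nu\text{ internal}}N_\nu\sum_i\min\{1,16s_\nu L_i\}.\tag{12}$$

Splitting each query into batches of size at most $\tau$ gives at most $\mathsf P+\mathsf W/\tau$ rounds.

## 5. Proofs of the upper bounds

### Proof of Theorem 1

Let $L_i=1$ and $L=\Lambda$, and let the root have scale $s>1$. Choose

$$N^\circ=\lceil1200\sqrt s\,\rceil\ \text{ at the root},\qquad N^\circ=\lceil12\,s_\nu^{-0.45}\rceil\ \text{ at every other internal call }\nu .$$

By Lemma 5, a call with an internal child has $N=N^\circ$. Internal children of the root therefore have scale at most $10^{-4}$. Internal children of any other call $\nu$ have scale at most $s_\nu^{1.9}$. Thus

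$$s_\nu\le10^{-4\cdot1.9^{g-1}}\qquad(\nu\in\mathcal I_g,\ g\ge1).\tag{13}$$

In particular, $N^\circ\ge608$ throughout.

Internal calls have $s_\nu>1/\Lambda$, so (13) gives $1.9^G\le\log_2(2\Lambda)$. Since $45<1.9^6$, inequality (11) yields

$$\mathsf P\le11\sqrt{\Lambda s}\,\log_2^6(2\Lambda).$$

The root contributes $O(n\sqrt s)$ to (12), even if it queries all $n$ coordinates at each of its points. Any other internal call contributes $O(ns_\nu^{0.55})$. By (10) and (13),

$$\mathbb E\mathsf W=O(n\sqrt s)\Big(1+\sum_{g\ge1}45^g\,10^{-0.2\cdot1.9^{g-1}}\Big)=O(n\sqrt s),$$

because the series converges. A call of scale $s>1$ therefore takes $O(B\sqrt s)$ expected rounds.

**(a)** Return $x=x_0+\mathrm{Primal}_{K^2}(x_0,0)$, where $x_0$ is the starting point. By (P), $\mathbb Ef(x)\le f^*+R^2/K^2=f^*+\varepsilon$.

**(b)** If $f$ is the strongly convex term, move $\frac\mu2\|x\|^2$ from $f$ to $\psi$. This preserves convexity and (1). So assume that $\psi$ is $\mu$-strongly convex.

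From the current point $c$, run $\mathrm{Primal}_s(c,h)$ with $h(u)=\psi(c+u)$ and $s=4/\mu$. Let the root query all coordinates, so that $z_N$ is fully known. Put $u^*=x^*-c$. Jensen's inequality gives $\Phi_N\ge F^*$, and $m_N$ is $\mu A_N$-strongly convex. By (7) and (9),

$$A_NF^*\le\mathbb E\,m_N(z_N)\le A_N\Big(F^*+\frac{\|u^*\|^2}s\Big)-\frac{\mu A_N}2\,\mathbb E\|z_N-u^*\|^2 .$$

Hence $\mathbb E\|c+z_N-x^*\|^2\le\frac12\|c-x^*\|^2$. Restart from $c+z_N$, and repeat $\lceil\log_2(1/\delta)\rceil$ times.

**(c)** Add $\frac\mu2\|x-x_0\|^2$ to $\psi$, with $\mu=K^{-2}$. This raises the optimal value by at most $\varepsilon/2$, and the new minimizer $x_\mu$ satisfies $\|x_\mu-x_0\|\le R$. Apply (b) with $\delta=1/(\Lambda K^2)$ to obtain $x$. Then take one full proximal gradient step of size $1/\Lambda$, which costs $\lceil n/\tau\rceil$ rounds. The gap in the regularized objective after this step is at most $\frac\Lambda2\|x-x_\mu\|^2$. Its expectation is at most $\varepsilon/2$. ∎

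### Proof of Theorem 3

Put $\bar L=(\Sigma/n)^2$ and $q=\sqrt{\log_2n}$. Then $\bar L\le L\le n^2\bar L$. Run $\mathrm{Primal}_s(x_0,0)$ with $s=K^2>1/\bar L$. Accuracy follows from (P).

Take $N^\circ=\lceil608\sqrt{s\bar L}\,\rceil$ at the root and $N^\circ=\lceil608\cdot2^q\rceil$ elsewhere. An internal call at depth $g\ge1$ has scale at most $4^{-(g-1)q}/\bar L$, and greater than $1/L$. Thus $G\le1+q$, and (11) gives $\mathsf P=O(45^q\sqrt LK)$.

The root contributes $O(n\sqrt{s\bar L})=O(\Sigma K)$ to (12). Since $\min\{1,a\}\le\sqrt a$, any other internal call contributes $O(2^q\sqrt{s_\nu}\,\Sigma)$. By (10), $\mathbb E\mathsf W=O(90^q\Sigma K)$. ∎

## 6. Proof of the lower bound

By translating and rescaling, assume $x_0=0$, $R=1$ and $\varepsilon=K^{-2}$. It suffices to prove the two terms of Theorem 2 separately.

### 6.1 At least $\Omega(nK)$ partial derivatives are needed

Bounds of this order are known for restricted coordinate methods (see [15]) and for exact function values (Dorn et al., as stated in [16]). We give a short proof for unrestricted methods that use partial derivatives. The reduction from eigenvector computation to quadratic minimization follows the idea used in [17].

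Let $W=(Z+Z^\top)/\sqrt{2n}$, where $Z$ has independent standard normal entries. We use two standard facts.

* As $n\to\infty$, $\|W\|\to2$ in probability, and the spectral measure of $W$ at $e_1$ converges weakly in probability to the semicircle law $\varrho$ [18].
* There is an absolute constant $C$ such that $\mathbb P(\lambda_{\max}(W)\ge2+t)\le Ce^{-nt^{3/2}/C}$ for $0<t\le1$ [19].

**Two runs find an approximate top eigenvector.** For $0<\gamma\le1/4$, let $M=(2+2\gamma)I-W$ and $I_k=\int(2+2\gamma-x)^{-k}\,d\varrho(x)$. For $k=2,4$ we have $I_k\asymp\gamma^{3/2-k}$. So there is an absolute constant $\delta\in(0,1/4]$ with $\gamma^2I_4/(4I_2)\ge(4\delta)^2$. Set

$$\gamma=\frac{10}{(\delta K)^2},\qquad t=\frac{4\gamma}{\delta^2},\qquad b=\frac{e_1}{2\sqrt{I_2}} .$$

For $K_0$ large enough, $t\le1/2$ and $\gamma\le1/4$. With probability tending to one,

$$\gamma I\preceq M\preceq5I,\qquad\|M^{-1}b\|\le\tfrac34,\qquad\|\gamma M^{-2}b\|\ge3\delta .$$

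Assume this event. Then $f_a(x)=\frac15\big(\frac12x^\top Mx-a^\top x\big)$ belongs to $\mathcal F(n,1)\subseteq\mathcal F(n,\Lambda)$ for every $a$. Write $\|x\|_M^2=x^\top Mx$. An $\varepsilon$-optimal point of $f_a$ satisfies $\|x-M^{-1}a\|_M\le\delta\sqrt\gamma$, and hence $\|x-M^{-1}a\|\le\delta$.

Run the method with $a=b$ to get $x_1$, and then with $a=\gamma x_1$ to get $x_2$. If the first run succeeds, the second minimizer has norm at most $\|x_1\|\le1$. If both succeed, then

$$\|x_2\|\ge3\delta-2\delta=\delta,\qquad\|x_2\|_M\le\sqrt\gamma\,\|x_1\|+\delta\sqrt\gamma\le2\sqrt\gamma .$$

Consequently, for large $n$, the event

$$\mathcal A=\{x_2\ne0,\ x_2^\top Wx_2\ge(2-t)\|x_2\|^2\}$$

has probability at least $1/2$.

**This requires many measurements.** Each partial derivative of $f_a$ is determined by one linear measurement of $W$. One more measurement decides $\mathcal A$. In total we use at most $2\tau T+1$ measurements.

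Run the same experiment, with the same query budget, on $(1-t)W$ in place of $W$. The corresponding event forces $\lambda_{\max}(W)\ge(2-t)/(1-t)\ge2+t$. Its probability is at most $Ce^{-nt^{3/2}/C}$.

The matrix $W$ is an isotropic Gaussian in the space of symmetric matrices. After Gram–Schmidt orthonormalization, adaptive measurements therefore give independent $\mathcal N(0,2/n)$ answers in the first experiment. In the second they give independent $\mathcal N(0,2(1-t)^2/n)$ answers. The Kullback–Leibler divergence per answer is

$$\tfrac12\big((1-t)^{-2}-1\big)+\ln(1-t)\le4t^2 .$$

The chain rule and the data processing inequality give

$$4t^2(2\tau T+1)\ge\tfrac12\big(nt^{3/2}/C-\ln C\big)-\ln2 .$$

For large $n$ this yields $\tau T=\Omega(n/\sqrt t)=\Omega(nK)$.

### 6.2 Many rounds are needed even with full gradients

The hard function must have curvature of order $\Lambda$ while every coordinate constant is at most 1. We use the $\ell_p$ smoothing of Guzmán and Nemirovski [20] and exponential shifts as in Loginov et al. [21]. A Hadamard matrix spreads the curvature over the coordinates.

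**The instance.** Let $m$ be the largest integer with $120m^2\ln m\le\Lambda K^2$. For large $K_0$ and $n_0$, we have $60\le m\le n/2$. Put $p=\ln m$.

Take $H\in\mathbb R^{n\times m}$ with orthonormal columns and entries bounded in absolute value by $\sqrt{2/n}$. Columns of a normalized Sylvester–Hadamard matrix, padded with zeros, will do. Let $\zeta_j$ be uniform signs and $\eta_j$ standard exponential variables, all independent. Define

$$g_0(y)=\max\Big\{-2,\ \max_{j\le m}(\zeta_jy_j-\eta_j)\Big\},\qquad g(y)=\min_{y'}\Big\{g_0(y')+\frac m2\|y-y'\|_p^2\Big\},$$

$$f(x)=\frac\Lambda{60pm^2}\,g\big(2\sqrt m\,H^\top x\big).$$

The function $\frac12\|\cdot\|_p^2$ is $(p-1)$-smooth in $\ell_p$, so $g$ is convex and $pm$-smooth in $\ell_p$. Hence

$$f(x+u)-\ell_x(x+u)\le\frac\Lambda{30}\|H^\top u\|_p^2 .$$

We have $\|H^\top u\|_p\le\|u\|$ and $\|H^\top e_i\|_p^2\le2e^2/n<15/n$. So $f\in\mathcal F(n,\Lambda)$. Also $\min g=-2$, and the unit vector $-H\zeta/\sqrt m$ minimizes $f$.

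Since $g_0$ is 1-Lipschitz in $\ell_p$, we have $g\ge g_0-1/(2m)$, and the minimizing $y'$ is within $2/m$ of $y$. This has two consequences.

* An $\varepsilon$-optimal point corresponds to a $y$ with $g(y)\le-3/2$. Every *piece* $\zeta_jy_j-\eta_j$ is then at most $-1$. Call this last property *success*.
* Near $y$, the function $g$ is determined by the pieces whose values at $y$ are within $5/m$ of $g_0(y)$.

Give the method a stronger oracle. At a query $y$, it finds the largest value among the pieces not yet revealed. It then reveals $(j,\zeta_j,\eta_j)$ for every unrevealed piece within $5/m$ of that value. The revealed pieces determine $\nabla g(y)$. Treat the output as query $T+1$, and let $\pi_j$ be the probability that piece $j$ is ever revealed.

**Few pieces are revealed per query.** Condition on the method's random seed, all signs, and all previous answers. The unrevealed $\eta_j$ are then independent shifted exponentials. Condition further on the index and value of the largest unrevealed piece. The other $\eta_j$ remain shifted exponentials, so their densities are at most 1. Each is revealed with probability at most $5/m$. Thus

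$$\sum_j\pi_j\le6(T+1).$$

**Many pieces must be revealed.** Fix $j$. Run the method with the same seed on the instance with piece $j$ deleted. Let $y^{(j)}$ be its output in $y$-coordinates, and let $E_j$ be the event that this run succeeds. Both are independent of $(\zeta_j,\eta_j)$.

If the real run never reveals $j$, the two runs coincide. So $\mathbb P(E_j)\ge0.9-\pi_j$.

Now suppose that $E_j$ holds, $\zeta_jy^{(j)}_j\ge0$ and $\eta_j\le1$. Then the real run reveals $j$. Otherwise the runs would coincide, and piece $j$ would be a largest piece at the final query. Therefore

$$\pi_j\ge\frac{1-e^{-1}}2\,(0.9-\pi_j),$$

which gives $\pi_j\ge1/5$.

It follows that $T+1\ge m/30$. Hence $T\ge m/60=\Omega\big(K\sqrt{\Lambda/\log(\Lambda K)}\big)$, and Theorem 2 is proved. ∎

## 7. Scope and open questions

These are oracle complexity results. The constants are large, and we make no claim about practical running time. The method may query $f$ outside the domain of $\psi$.

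Theorem 2 is proved for dimension large relative to $K$. Its second term uses the convention that all derivatives in a round are taken at one point. The upper bounds, and the first term of the lower bound, remain valid if processors may query different points.

It remains open whether the factor $\log^6(2\Lambda)$ in Theorem 1 and the subpolynomial factor in Theorem 3 can be removed.
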